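\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Os}{\mathscr{O}}
\newcommand{\Qs}{\mathscr{Q}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title[The corona problem for $p$-adic curves]{The corona problem\\
for $p$-adic curves and their products.\\ Sharp bounds and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a complete algebraically closed non-archimedean field. We prove the
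corona theorem for arbitrary open subsets of smooth projective curves over $k$,
and for their products, with the best possible bound when the curves are
projective lines. We also show that the theorem fails on a smooth Stein curve and
on a Stein domain of the bidisc.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The corona theorem of L.~Carleson \cite{Car} concerns bounded holomorphic
functions $f_1,\dots,f_n$ on the complex unit disc. It says that if
$\max_i|f_i|$ is bounded away from zero, then the equation $\sum f_ig_i=1$ has a
bounded holomorphic solution. The corona problem asks which spaces may replace
the disc. Over the complex numbers, the theorem fails on certain Riemann
surfaces of infinite genus (B.~Cole, see \cite{Gam}) and on certain domains of
holomorphy (N.~Sibony \cite{Sib}). Infinitely connected plane domains are the
traditional difficulty, and even those whose boundary lies on a line require a
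delicate argument \cite{GJ}.

Over a non-archimedean field, M.~van der Put proved the theorem for the open disc
\cite{vdP1}, and W.~Bartenwerfer for open polydiscs \cite{Bar2}. It has since been
applied to $p$-divisible groups by C.~Deninger \cite{Den}. To our knowledge, the
problem had not been decided for arbitrary domains of the line, for arbitrary
curves, or for Stein domains of higher dimension. We settle these three cases.

Fix an algebraically closed field $k$, complete for a non-trivial non-archimedean
absolute value, of any characteristic. Analytic spaces are taken in the sense of
V.~G.~Berkovich \cite{Ber}, and we identify an algebraic curve with its
analytification. We write $H^\infty(Z)$ for the algebra of bounded analytic
functions on a reduced space $Z$, with the supremum norm. For tuples of
functions we put $|f|=\max_i|f_i|$, $\|f\|=\sup|f|$ and $f\cdot g=\sum f_ig_i$.

\begin{thmintro}\label{corona}
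Let $X_1,\dots,X_d$ be smooth connected projective curves over $k$, let
$\Omega_i$ be any open subset of $X_i$, and let
$\Omega=\Omega_1\times\dots\times\Omega_d$. There is a constant $c$ with the
following property. For all $n\ge1$ and $\delta\in(0,1]$, and every
$f\in H^\infty(\Omega)^n$ such that $\delta\le|f|\le1$ on $\Omega$, there is
$g\in H^\infty(\Omega)^n$ with
$$f\cdot g=1\qquad\text{and}\qquad \|g\|\le c\,\delta^{-\min(n,\,d+1)}.$$
If all the $X_i$ are projective lines, every $c>1$ is suitable. For the open unit
polydisc, and any given $n$ and $\delta<1$, no $c<1$ is suitable.
\end{thmintro}

Nothing is assumed about the number, the size or the position of the holes of the
$\Omega_i$. In particular, the bound $\delta^{-2}$ that van der Put found for the
disc holds, up to a factor arbitrarily close to $1$, on every open subset of the
line.

Over the complex numbers, the corona theorem is equivalent to the density of the
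space in the spectrum of its algebra of bounded functions. Over $k$, density in
the spectrum $\Ms(H^\infty(\Omega))$ of all bounded multiplicative seminorms is a
stronger assertion. It was studied, for the disc, by A.~Escassut and
N.~Ma\"inetti \cite{EM}. Because Theorem~\ref{corona} allows products, this
stronger form follows from it.

\begin{thmintro}\label{dense}
For $\Omega$ as in Theorem~\ref{corona}, the image of $\Omega(k)$ is dense in
$\Ms(H^\infty(\Omega))$.
\end{thmintro}

Our last result shows that one can allow neither arbitrary smooth curves nor
arbitrary Stein open subsets of a product. Let $\D$ be the open unit disc.

\begin{thmintro}\label{counter}
\begin{enumerate}
\item[a)] For every $d\ge2$ there is a smooth connected closed analytic curve
$C\subset\D^d$, on which $\max(|z_1|,|z_2|)$ is bounded away from zero, such that
restriction $H^\infty(\D^d)\to H^\infty(C)$ is an isometric isomorphism.
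\item[b)] There is a connected open subset $\Omega\subset\D^2$, an increasing
union of Weierstrass domains of closed bidiscs, on which $\max(|z_1|,|z_2|)$ is
bounded away from zero, with an isometric isomorphism
$H^\infty(\D^3)\to H^\infty(\Omega)$ preserving $z_1$ and $z_2$.
\end{enumerate}
On both spaces the equation $z_1g_1+z_2g_2=1$ has no bounded solution.
\end{thmintro}

The proof of Theorem~\ref{corona} occupies four sections. In the first two, we
bound the torsion in the cohomology of the sheaf of functions of absolute value
less than $1$, uniformly over an exhaustion by affinoid domains. Much of this is
inherited. The vanishing of this cohomology on polydiscs and on products of planar
affinoids is due to Bartenwerfer \cite{Bar3} and van der Put \cite{vdP2}, and we
follow the fibration method of the latter. The boundedness of the torsion of the
first cohomology group of a fixed smooth affinoid is in \cite{Bar1}. We give
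complete proofs, because in positive genus we need a bound independent of the
affinoid and of the ground field.

In the third section, we solve the equation on each affinoid by means of the
Koszul complex, as L.~H\"ormander did in complex analysis \cite{Hor}. We then pass
to the limit over a spherically complete field. In the fourth, we descend to $k$,
check that the bound is sharp, and deduce Theorem~\ref{dense}.

The fifth section, which is independent of the others, proves
Theorem~\ref{counter}. We construct a subvariety of the polydisc whose
intersection with the closed polydisc of radius $r$ has reduced special fibre,
for a sequence of radii tending to $1$. Functions then extend with no loss of
norm at each of these radii, and the extensions converge.

\section{Planar affinoids}

We begin with a standard fact (see \cite{Bos} and \cite[6.4.3]{BGR}).

\begin{itemize}
\item[(B)] Let $Y$ be a reduced strictly affinoid space over a complete
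algebraically closed field. Then $\Os(Y)$ has a countable orthonormal basis for
the supremum norm. For every complete extension $L$ of the ground field, this is
also an orthonormal basis of $\Os(Y_L)$ for the supremum norm.
\end{itemize}
The second assertion holds because the reduction of $Y$ is geometrically reduced,
so that the norm defined by the basis is power-multiplicative.

In the first three sections, $K$ is an algebraically closed and spherically
complete field with $|K^\times|=\R_{>0}$, and $L$ is an arbitrary complete
extension of $K$. Sheaves and cohomology refer to the underlying topological
spaces. Recall that on an affinoid space $Y$ of dimension $d$ one has
$H^j(Y,\Os)=0$ for $j>0$, and that every abelian sheaf has zero cohomology in
degrees greater than $d$ \cite[\S\S3.2--3.3]{Ber}.

Let $\Os^{<}\subset\Os$ be the sheaf of functions whose absolute value is
everywhere less than $1$, and put $\Qs=\Os/\Os^{<}$. The residue field of $\Os_y$
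is dense in $\Hs(y)$, so
$$\Qs_y=\Hs(y)/\{a\in\Hs(y) : |a|<1\}.$$
Hence the formation of $\Qs$ commutes with restriction to affinoid domains and to
fibres of morphisms.

\begin{defi}
A non-zero element $\gamma$ of the valuation ring $K^\circ$ is a
\textbf{denominator} for an $L$-affinoid space $Y$ if it kills $H^j(Y,\Os^{<})$
for all $j\ge1$. Equivalently, $\gamma$ kills the cokernel of
$\Os(Y)\to\Qs(Y)$ and the groups $H^j(Y,\Qs)$ for $j\ge1$.
\end{defi}

If $Y$ is a curve, then $H^j(Y,\Qs)=H^{j+1}(Y,\Os^{<})=0$ for $j\ge1$, so only
the cokernel matters. We call a $K$-affinoid space \textbf{planar} if each of its
connected components is isomorphic to an affinoid domain of $\A^1_K$.

\begin{lem}\label{fractions}
Let $x\in\A^1_L$ be a point of type $2$ or $3$, and let $\beta$ be a connected
component of $\PP^1_L\setminus\{x\}$ which does not contain $\infty$. Let
$h\in L(T)$, and let $h_\beta$ be the sum of the terms of its partial fraction
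expansion whose poles lie in $\beta$. Then $|h_\beta|\le|h(x)|$ outside $\beta$,
and $|h-h_\beta|\le|h(x)|$ on $\beta$.
\end{lem}

\begin{proof}
Over a completed algebraic closure of $L$, the preimage of $\beta$ is a finite
disjoint union of open discs $\beta_i$, whose boundary points $x_i$ lie over $x$.
We have $h_\beta=\sum h_{\beta_i}$. On a thin annulus at the boundary of
$\beta_i$, the function $h_{\beta_i}$ is the part of negative degree of the
Laurent expansion of $h$. Thus $|h_{\beta_i}(x_i)|\le|h(x_i)|=|h(x)|$. By the
maximum principle, the same bound holds everywhere outside $\beta_i$. This proves
the first assertion. In particular $|(h-h_\beta)(x)|\le|h(x)|$. As $h-h_\beta$
has no pole in $\beta$, the maximum principle gives the second assertion.
\end{proof}

\begin{prop}\label{planar}
If $U$ is planar, then $1$ is a denominator for $U_L$.
\end{prop}

\begin{proof}
We may assume that $U$ is a connected affinoid domain of $\A^1_K$. Let
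$q\in\Qs(U_L)$. Locally, $q$ is represented by rational functions.

The compact tree $U_L$ is the inverse limit of its finite subtrees containing the
Shilov boundary. Choose such a subtree $\Gamma$, with retraction
$\tau:U_L\to\Gamma$, subdivide it, and mark an interior point $m_e$ on each edge
$e$. These points cut $\Gamma$ into closed stars $S_v$ indexed by the vertices.
Put $V_v=\tau^{-1}(S_v)$. If $\Gamma$ is large enough and the subdivision is fine
enough, then $q$ is represented on $V_v$ by a rational function $h_v$ with no
pole on $V_v$.

Let $e$ be an edge with ends $v$ and $w$, where $v$ lies between $w$ and
$\infty$. Let $\beta_e$ be the component of $\PP^1_L\setminus\{m_e\}$ containing
$w$. We have $|h_v-h_w|<1$ on $V_v\cap V_w=\tau^{-1}(m_e)$. By
Lemma~\ref{fractions}, we may write
$$h_v-h_w=u_e^+-u_e^-,$$
with rational functions such that $|u_e^+|<1$ outside $\beta_e$ and $|u_e^-|<1$
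on $\beta_e$. The identity shows that $|u_e^-|<1$ on $\tau^{-1}(m_e)$ as well.

For each vertex $t$, set
$$u_t=\sum_{e\,:\,t\notin\beta_e}u_e^+\;+\sum_{e\,:\,t\in\beta_e}u_e^-.$$
If $t\notin\beta_e$, then $V_t$ avoids $\beta_e$. Otherwise $V_t$ is contained in
$\beta_e\cup\tau^{-1}(m_e)$. Hence $|u_t|<1$ on $V_t$. For an edge $e$ as above
we have $u_v-u_w=u_e^+-u_e^-=h_v-h_w$. So the rational function $h_t-u_t$ does
not depend on $t$. It has no pole on $U_L$, and it represents $q$.
\end{proof}

\section{Positive genus and products}

Let $X$ be a smooth connected projective curve over $K$. By the semistable
reduction theorem, there is a finite set $S$ of points of type $2$ such that
$X\setminus S$ is a disjoint union of open discs and open annuli. Every affinoid
domain which avoids $S$ is therefore planar. We shall also use the fact that a
finite union of affinoid domains of $X$ is affinoid unless it equals $X$
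\cite{FM}.

\begin{lem}\label{etale}
Let $V\to P$ be a finite \'etale morphism, with $P$ planar and connected. There
is an element of $K^\circ$ which is a denominator for $V_L$ for every $L$.
\end{lem}

\begin{proof}
The ring $\Os(P)$ is a principal ideal domain, so $\Os(V)$ has a basis $(u_i)$
over it. We may assume that $\|u_i\|\le1$. Let $(u_i^\vee)$ be the dual basis for
the trace form. Choose a non-zero $\gamma\in K^\circ$ with
$\|\gamma u_i^\vee\|\le1$ for all $i$.

The trace preserves the sheaves $\Os^{<}$, so it induces a map
$\Qs(V_L)\to\Qs(P_L)$. Let $q\in\Qs(V_L)$. By Proposition~\ref{planar}, the
section $\operatorname{Tr}(\gamma u_i^\vee q)$ lifts to some $h_i\in\Os(P_L)$.
Then $\sum h_iu_i$ lifts $\gamma q$.
\end{proof}

\begin{prop}\label{uniform}
Let $\Omega$ be an open subset of $X$ contained in an affinoid domain $W$. There
are a compact set $V\subset\Omega$ and an element $\gamma\in K^\circ$ such that
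$\gamma$ is a denominator for $U_L$, for every affinoid domain $U$ with
$V\subset U\subset\Omega$ and every $L$.
\end{prop}

\begin{proof}
Put $S_0=S\cap\Omega$. By Proposition~\ref{planar}, we may assume that $S_0$ is
not empty. Choose a finite separable morphism $\pi:X\to\PP^1_K$. For $s\in S_0$,
let $P_s$ be a connected affinoid neighbourhood of $\pi(s)$, and let $V_s$ be the
component of $\pi^{-1}(P_s)$ containing $s$. If the $P_s$ are small enough, they
contain no branch point, and the $V_s$ are disjoint and contained in $\Omega$.
Let $V$ be the union of the $V_s$. By Lemma~\ref{etale}, the spaces $V_L$ have a
common denominator $\gamma_1$.

Since $V$ is a neighbourhood of $S_0$, there is an affinoid domain
$W'\subset W\setminus S_0$ with $W=V\cup W'$. Put $C=V\cap W'$. By Tate's
theorem, the difference map $\Os(V)\oplus\Os(W')\to\Os(C)$ is surjective. By the
open mapping theorem, the elements of an orthonormal basis of $\Os(C)$ have
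preimages of norm at most some constant $c_0\ge1$. By (B), every $h\in\Os(C_L)$
then has a preimage of norm at most $c_0\|h\|$. Choose $\gamma_0\in K$ with
$|\gamma_0|=1/c_0$. None of these choices involves $U$ or $L$.

Now let $V\subset U\subset\Omega$ and $q\in\Qs(U_L)$. The domain $U'=U\cap W'$
avoids $S$, so it is planar. We have $U=V\cup U'$ and $V\cap U'=C$. Lift
$\gamma_1q$ to $h\in\Os(V_L)$ and to $h'\in\Os(U'_L)$. Then $\|h-h'\|<1$ on
$C_L$. Hence $h-h'=u-u'$, where $u\in\Os(V_L)$ and $u'\in\Os(W'_L)$ have norm
less than $c_0$. The functions $\gamma_0(h-u)$ and $\gamma_0(h'-u')$ glue to a
function on $U_L$ which lifts $\gamma_0\gamma_1q$.
\end{proof}

The independence of $L$ is what allows us to pass to products.

\begin{prop}\label{product}
Let $U$ be a reduced $K$-affinoid curve, and let $\gamma$ be a denominator for
$U_L$ for every $L$. Let $Y$ be a $K$-affinoid space with denominator $\gamma'$.
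Then $\gamma\gamma'$ is a denominator for $U\times Y$.
\end{prop}

\begin{proof}
The projection $\pi:U\times Y\to Y$ is a continuous map between compact Hausdorff
spaces. The stalk of $R^j\pi_*\Qs$ at $y$ is therefore $H^j(U_{\Hs(y)},\Qs)$,
which is zero for $j\ge1$. It follows that
$H^j(U\times Y,\Qs)=H^j(Y,\pi_*\Qs)$ for all $j$.

Let $(e_i)_{i\in I}$ be an orthonormal basis of $\Os(U)$, and consider
$$\iota:\bigoplus_{i\in I}\Qs_Y\longrightarrow\pi_*\Qs,\qquad
(q_i)\longmapsto\sum q_ie_i.$$
By (B), the stalk of the source at $y$ is
$\Os(U_{\Hs(y)})/\Os^{<}(U_{\Hs(y)})$. So $\iota$ is injective, and its cokernel
is killed by $\gamma$.

On the compact space $Y$, cohomology commutes with direct sums. The long exact
sequence thus shows that $\gamma\gamma'$ kills $H^j(Y,\pi_*\Qs)$ for $j\ge1$. It
also shows that, for $q\in\Qs(U\times Y)$, the section $\gamma q$ is a finite sum
$\sum q_ie_i$ with $q_i\in\Qs(Y)$. Each $\gamma'q_i$ lifts to $\Os(Y)$, so
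$\gamma\gamma'q$ lifts to $\Os(U\times Y)$.
\end{proof}

\section{B\'ezout identities}

We keep the field $K$, and first solve the equation on an affinoid space.

\begin{prop}\label{koszul}
Let $Y$ be a $K$-affinoid space of dimension $d$ with denominator $\gamma$. Let
$f\in\Os(Y)^n$ satisfy $0<\delta\le|f|\le1$, and put $\mu=\min(n,d+1)$. For every
$t>1$, there is $g\in\Os(Y)^n$ with $f\cdot g=1$ and
$\|g\|\le t\,|\gamma|^{-d}\delta^{-\mu}$.
\end{prop}

\begin{proof}
The functions $f_i$ act on $\Os^{<}$. Let $\Ks$ be the resulting Koszul complex,
placed in degrees $-n,\dots,0$. Choose $a\in K$ with $|a|=\delta$.

At each point $y$, some $f_i$ satisfies $|f_i(y)|\ge\delta$. Then $a/f_i$ acts on
$\Os^{<}_y$. Multiplication by $f_i$ is homotopic to zero on $\Ks_y$, hence so is
multiplication by $a$. Thus $a$ kills the cohomology sheaves
$\mathcal{H}^{-j}(\Ks)$. Moreover $\mathcal{H}^{-n}(\Ks)=0$, because $f_i$ is a
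unit of $\Os_y$. The hypercohomology group $\mathbf{H}^0(Y,\Ks)$ therefore has a
filtration whose quotients are subquotients of the groups
$$H^j(Y,\mathcal{H}^{-j}(\Ks)),\qquad 0\le j\le\min(n-1,d).$$
So it is killed by $a^\mu$.

Consider now the spectral sequence $E_1^{i,j}=H^j(Y,\Ks^i)$. We have
$$E_2^{0,0}=\Os^{<}(Y)\big/\,f\cdot\Os^{<}(Y)^n.$$
The subgroup $E_\infty^{0,0}$ of $\mathbf{H}^0(Y,\Ks)$ is obtained from it by
dividing successively by the images of $E_r^{-r,r-1}$, for $2\le r\le d+1$. Each
of these $d$ groups is killed by $\gamma$. Hence $\gamma^da^\mu$ kills
$E_2^{0,0}$.

Apply this to the class of a constant $b$ with $|b|=1/t$. We obtain
$\gamma^da^\mu b=f\cdot h$ with $\|h\|<1$, and we take $g=h/(\gamma^da^\mu b)$.
\end{proof}

The next lemma takes the place of Montel's theorem.

\begin{lem}\label{limit}
Let $Z$ be a reduced $K$-analytic space without boundary, which is the union of
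affinoid domains $U_m$, each contained in the interior of the next. Let
$f\in\Os(Z)^n$. Suppose that for every $m$ there is $g_m\in\Os(U_m)^n$ with
$f\cdot g_m=1$ and $\|g_m\|\le R$. Then there is $g\in\Os(Z)^n$ with $f\cdot g=1$
and $\|g\|\le R$.
\end{lem}

\begin{proof}
Since $K$ is spherically complete, Ingleton's Hahn--Banach theorem
\cite[Chapter 4]{vR} gives a linear form $\Lambda:\ell^\infty(K)\to K$ of norm
$1$ which extends the limit of convergent sequences. Its value does not depend on
the first terms of a sequence.

Fix $l$ and an orthonormal basis $(e_j)$ of $\Os(U_l)$. For $m>l$, write
$g_m|_{U_l}=\sum_ja_{mj}e_j$ with $a_{mj}\in K^n$. The restriction map
$\Os(U_{l+1})\to\Os(U_l)$ is inner \cite[\S2.5]{Ber}, hence is a uniform limit of
operators of finite rank. It follows that $\sup_m|a_{mj}|$ tends to $0$ with $j$.
We may thus define
$$g^{(l)}=\sum_j\Lambda\big((a_{mj})_m\big)\,e_j\in\Os(U_l)^n,$$
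and $\|g^{(l)}\|\le R$.

For $z\in U_l(K)$, the continuity of $\Lambda$ gives
$g^{(l)}(z)=\Lambda\big((g_m(z))_m\big)$. This value does not depend on $l$, and
its product with $f(z)$ is $1$. Functions on $U_l$ are determined by their values
at $K$-points. So the $g^{(l)}$ glue to the required solution.
\end{proof}

Proposition~\ref{uniform} applies only to open sets contained in an affinoid
domain. The other connected open sets carry no interesting bounded function.

\begin{lem}\label{dichotomy}
Let $\Omega$ be a connected open subset of a smooth connected projective curve
$X$ over $K$. Then either $\Omega$ is contained in an affinoid domain of $X$, or
every bounded analytic function on $\Omega$ is constant.
\end{lem}

\begin{proof}
All points of $X$ have type $1$ or $2$. Suppose that $E=X\setminus\Omega$
contains a point $\xi$ of type $2$. Infinitely many components of
$X\setminus\{\xi\}$ are open discs, and $\Omega$ meets at most one of them. The
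complement of such a disc is affinoid, so the first alternative holds.

Suppose now that $E\subset X(K)$, and let $h\in H^\infty(\Omega)$. Each point of
$E$ has a neighbourhood $\Delta$ isomorphic to the closed unit disc, with
coordinate $T$. The set $E\cap\Delta$ is a compact subset of $K$. For $\rho<1$,
the domain
$$\Delta_\rho=\{x\in\Delta : |(T-b)(x)|\ge\rho\text{ for all }b\in E\cap\Delta\}$$
is therefore obtained from $\Delta$ by removing finitely many open discs of
radius $\rho$. On $\Delta_\rho$, the Mittag-Leffler decomposition writes $h$ as
the sum of a function $h_\rho\in\Os(\Delta)$ and of principal parts, all of norm
at most $\|h\|$. If $\rho<\sigma<1$, these principal parts are bounded by
$\|h\|\rho/\sigma$ on $\Delta_\sigma$.

So $h_\rho$ converges uniformly to $h$ on $\Delta_\sigma$ as $\rho\to0$. Since
$\Delta_\sigma$ contains the Shilov boundary of $\Delta$, the functions $h_\rho$
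converge in $\Os(\Delta)$, and their limit extends $h$. Thus $h$ extends to $X$,
and is constant.
\end{proof}

\begin{thm}\label{coronaK}
The existence assertions of Theorem~\ref{corona} hold over $K$.
\end{thm}

\begin{proof}
For each $i$, let $S_i\subset X_i$ be a finite set as in Section~2. It is enough
to solve the equation on each product $\Omega'_1\times\dots\times\Omega'_d$ of
connected components of the $\Omega_i$, with a constant independent of these
components.

If $\Omega'_i$ has no non-constant bounded function, then evaluation at
$K$-points shows that $f$ does not depend on the $i$-th variable. We discard such
factors, which can only lower the exponent. By Lemma~\ref{dichotomy}, we may now
assume that each $\Omega'_i$ lies in an affinoid domain.

A connected open subset of a curve is countable at infinity
(\cite{LvdP}, \cite[4.5.10]{Duc}). So $\Omega'_i$ is exhausted by affinoid
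domains $U_{i,m}$, each contained in the interior of the next. By
Proposition~\ref{uniform}, for large $m$ these domains and all their base changes
have a common denominator $\gamma_i$. By Proposition~\ref{planar}, we may take
$\gamma_i=1$ if $X_i=\PP^1$ or if $\Omega'_i$ avoids $S_i$. Only finitely many
components meet $S_i$, so $\gamma_i$ can be chosen independently of the
component.

By Proposition~\ref{product}, the element $\gamma=\prod_i\gamma_i$ is a
denominator for $\prod_iU_{i,m}$. Proposition~\ref{koszul} and Lemma~\ref{limit}
give the result with $c=t|\gamma|^{-d}$, for any $t>1$. When all the curves are
projective lines, $\gamma=1$.
\end{proof}

\section{Proofs of the first two theorems}

We return to the field $k$. Choose an algebraically closed and spherically
complete extension $K$ of $k$ with value group $\R_{>0}$. There need not be a
continuous $k$-linear retraction $K\to k$, but a solution involves only countably
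many elements of $K$.

\begin{lem}\label{descent}
Let $Z$ be a reduced $k$-analytic space without boundary which is countable at
infinity. Let $f\in\Os(Z)^n$ and $g\in H^\infty(Z_K)^n$ satisfy $f\cdot g=1$. For
every $t>1$, there is $g'\in H^\infty(Z)^n$ with $f\cdot g'=1$ and
$\|g'\|\le t\|g\|$.
\end{lem}

\begin{proof}
Cover $Z$ by the interiors of countably many strictly affinoid domains $V$. Using
(B), expand $g|_{V_K}=\sum_ja_{V,j}e_{V,j}$ in an orthonormal basis of $\Os(V)$.
Let $E\subset K$ be the closed $k$-subspace spanned by $1$ and the coordinates of
all the $a_{V,j}$. It is of countable type. So there is a $k$-linear form
$\lambda:E\to k$ with $\lambda(1)=1$ and $\|\lambda\|\le t$
\cite[Theorem 3.16]{vR}.

Put $g'_V=\sum_j\lambda(a_{V,j})e_{V,j}$. By (B), its norm is at most $t\|g\|$.
For $z\in V(k)$ we have $g'_V(z)=\lambda(g(z))$, and hence
$f(z)\cdot g'_V(z)=\lambda(1)=1$. So the $g'_V$ glue to the required solution.
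\end{proof}

Apply Theorem~\ref{coronaK} to $\Omega_K$, and then Lemma~\ref{descent} to each
product of connected components of the $\Omega_i$. This proves the existence
assertions of Theorem~\ref{corona}. The last assertion is the following lemma.

\begin{lem}
Let $n\ge1$, $\delta\in(0,1)$ and $c<1$. There is $f\in H^\infty(\D^d)^n$ with
$\delta\le|f|\le1$ such that every solution of $f\cdot g=1$ satisfies
$\|g\|>c\,\delta^{-\min(n,d+1)}$.
\end{lem}

\begin{proof}
Put $e=\min(n-1,d)$. Choose $a\in k$ with $\delta<|a|<1$ and
$|a|^{-e-1}>c\,\delta^{-e-1}$. Then choose $m\ge1$ with $|a|^{1+1/m}\ge\delta$.
Set $x_0=0$ and $x_i=z_i^m$ for $1\le i\le e$, and define
$$f_0=a-x_e,\qquad f_i=z_i(x_i-x_{i-1})\quad(1\le i\le e).$$
Complete this tuple by zeros.

Suppose that $|f|<|a|^{1+1/m}$ at some point. The inequality for $f_0$ gives
$|x_e|=|a|$. If $|x_i|=|a|$ with $i\ge1$, the inequality for $f_i$ gives
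$|x_{i-1}|=|a|$. This leads to $|x_0|=|a|$, which is false. Thus
$\delta\le|f|\le1$.

Let $B=\Z[z_1,\dots,z_e]/(f_1,\dots,f_e)$. The equations are homogeneous, monic
and triangular. So $B$ is graded, and is free over $\Z$ on the monomials whose
exponents are all at most $m$. In $B$ we have $x_i^2=x_ix_{i-1}$, and hence
$x_e^e=x_1\cdots x_e$. This monomial spans the part of top degree $em$.

Map $k[[z_1,\dots,z_d]]$ to $B\otimes k$, sending the remaining variables to $0$.
Let $\ell(h)$ be the coefficient of $x_1\cdots x_e$ in the image of $h$. It is an
integral linear combination of Taylor coefficients of $h$, so
$|\ell(h)|\le\|h\|$. If $f\cdot g=1$, the image of $g_0$ is
$(a-x_e)^{-1}=\sum_ja^{-j-1}x_e^j$. Therefore
$\|g_0\|\ge|\ell(g_0)|=|a|^{-e-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
The set $\Omega(k)$ is dense in $\Omega$, so it suffices to show that $\Omega$
has dense image. Let $\chi\in\Ms(H^\infty(\Omega))$ lie outside the closure of
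this image. There are $h_1,\dots,h_r\in H^\infty(\Omega)$ and $\varepsilon>0$
with the following property. Put $a_i=|h_i(\chi)|$ and
$J=\{i : a_i\ge\varepsilon\}$. Then every $x\in\Omega$ satisfies either
$|h_i(x)|\ge a_i+\varepsilon$ for some $i$, or $|h_j(x)|\le a_j-\varepsilon$ for
some $j\in J$.

Let $P$ be the open polydisc defined by
$$|T_i|<a_i+\varepsilon\quad(1\le i\le r),\qquad
|S_j|<(a_j-\varepsilon/2)^{-1}\quad(j\in J).$$
The functions $h_i-T_i$ and $h_jS_j-1$ are bounded on $\Omega\times P$. At every
point, one of them has absolute value at least $\min(\varepsilon,1)$. By
Theorem~\ref{corona}, they generate the unit ideal of
$H^\infty(\Omega\times P)$.

Every element of this algebra is a power series in $T$ and $S$ whose
coefficients lie in $H^\infty(\Omega)$ and satisfy Cauchy's inequalities. The
point with coordinates $T_i=h_i(\chi)$ and $S_j=h_j(\chi)^{-1}$ belongs to
$P(\Hs(\chi))$. Applying $\chi$ to the coefficients and summing at this point
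defines a ring homomorphism $H^\infty(\Omega\times P)\to\Hs(\chi)$. It kills all
the $h_i-T_i$ and all the $h_jS_j-1$, which is a contradiction.
\end{proof}

\section{Extension of bounded functions}

Let $\tilde k$ be the residue field of $k$, and let $p$ be its characteristic
exponent. Fix $\varpi\in k$ with $0<|\varpi|<1$, and put
$$\varphi(z)=\sum_{i\ge1}\varpi^{-i}z^{\,pi^2+1}.$$
This series converges on $\D$, and all its exponents are invertible in
$\tilde k$. Write $|\cdot|_r$ for the supremum norm on a closed polydisc of radius
$r$. Then $|\varphi|_r\to\infty$ as $r\to1$.

Let $m\ge d\ge2$, and let $b_2,\dots,b_d\in H^\infty(\D^m)$ have norm at most
$1$. Let $Z$ be the closed analytic subspace of $\D^m$ defined by the functions
$$F_j=\varphi(z_j)-\varphi(z_1)-b_j,\qquad 2\le j\le d.$$
Denote by $T_r$ the algebra of the closed polydisc of radius $r<1$, and by $I_r$
the ideal generated by the $F_j$ in it. Put $Z_r=\Ms(T_r/I_r)$.

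We call $r$ \textbf{regular} if $r\in|k^\times|$, if $|\varphi|_r>1$, and if a
single monomial of $\varphi$ has norm $|\varphi|_r$. There are regular radii
arbitrarily close to $1$.

\begin{lem}\label{reduced}
Let $r$ be regular. Then $Z_r$ is reduced, and:
\begin{enumerate}
\item[a)] every function on $Z_r$ extends to an element of $T_r$ with the same
supremum norm;
\item[b)] every $h\in I_r$ can be written $h=\sum_jq_jF_j$ with
$|q_j|_r\le|h|_r/|\varphi|_r$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $z=\rho w$ with $|\rho|=r$, so that $T_r=k\{w_1,\dots,w_m\}$. Let
$\lambda w_1^a$ be the dominant monomial of $\varphi(\rho w_1)$. Then
$|\lambda|=|\varphi|_r$. Each $F_j/\lambda$ differs from $G_j=w_j^a-w_1^a$ by an
element of norm at most some $\theta<1$.

By Euclidean division, the homogeneous polynomials $w^\nu\prod_jG_j^{\beta_j}$
with $\nu_2,\dots,\nu_d<a$ form a basis of $\Z[w]$. They are thus an orthonormal
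basis of $T_r$. Replacing $G_j$ by $F_j/\lambda$ moves each of them by at most
$\theta$. So the elements
$$w^\nu\prod_j(F_j/\lambda)^{\beta_j},\qquad \nu_2,\dots,\nu_d<a,$$
also form an orthonormal basis. The ideal $I_r$ is the closed span of those for
which $\beta\ne0$. This proves b).

It also shows that every element of $T_r/I_r$ has a representative whose norm is
its residue norm. Moreover, the reduction of $T_r/I_r$ for the residue norm is
$\tilde k[w]/(G_2,\dots,G_d)$. This ring is free over
$\tilde k[w_1,w_{d+1},\dots,w_m]$. Since $a$ is invertible in $\tilde k$, it
becomes \'etale after inverting $w_1$. It is therefore reduced. So the residue
norm is power-multiplicative. Consequently $T_r/I_r$ is reduced and the residue
norm is the supremum norm, which proves a).
\end{proof}

\begin{prop}\label{extension}
Restriction $H^\infty(\D^m)\to H^\infty(Z)$ is an isometric isomorphism.
\end{prop}

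\begin{proof}
Let $s<r$ be regular. Since $|F_j|_s\le|\varphi|_s$, Lemma~\ref{reduced} b) gives
\begin{equation}\label{estimate}
|h|_s\le\frac{|\varphi|_s}{|\varphi|_r}\,|h|_r\qquad\text{for all }h\in I_r.
\end{equation}
Letting $r\to1$, we see that a bounded function which vanishes on $Z$ is zero.

Let $f\in H^\infty(Z)$. For each regular $r$, choose an extension $h_r\in T_r$ of
$f|_{Z_r}$ with $|h_r|_r\le\|f\|$. If $s<r<r'$ are regular, then
$h_{r'}-h_r\in I_r$, so \eqref{estimate} gives
$$|h_{r'}-h_r|_s\le\|f\|\,|\varphi|_s/|\varphi|_r.$$
Hence the $h_r$ converge in every $T_s$ as $r\to1$. Their limit is a function on
$\D^m$ which extends $f$ and has norm at most $\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
The ring $H^\infty(\D^m)$ is a domain. By Proposition~\ref{extension}, the space
$Z$ is therefore always non-empty and connected.

For a), take $m=d$, let the $b_j$ be constants, and put $b_1=0$. As
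$\varphi'\ne0$, the function $\varphi$ has countably many critical values, whereas
$k^\circ$ is uncountable. We may thus choose $b_2,\dots,b_d\in k^\circ$ non-zero
and such that no $b_i-b_j$ with $i\ne j$ is a difference of two critical values.
At a $k$-point of $C=Z$, at most one of the numbers $\varphi'(z_i)$ is then zero.
So the $d-1$ forms $\varphi'(z_j)\,dz_j-\varphi'(z_1)\,dz_1$ are independent
there, and $C$ is a smooth curve.

For b), take $m=3$, $d=2$ and $b_2=1+z_3$. Projection to the first two coordinates
identifies $Z$ with
$$\Omega=\{z\in\D^2 : |\varphi(z_2)-\varphi(z_1)-1|<1\}.$$
This is the increasing union, for $r<1$, of the Weierstrass domains defined by
$|\varphi(z_2)-\varphi(z_1)-1|\le r$ in the closed bidisc of radius $r$.

In both cases, Proposition~\ref{extension} gives the isomorphism, and
$|\varphi(z_2)-\varphi(z_1)|$ is a non-zero constant on $Z$. Since
$\varphi(0)=0$, it follows that $\max(|z_1|,|z_2|)$ is bounded away from zero on
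$Z$. A bounded solution of $z_1g_1+z_2g_2=1$ on $Z$ would extend to a solution on
$\D^m$. Evaluation at the origin shows that there is none.
\end{proof}

\begin{rem}
In Proposition~\ref{extension}, it is not enough that $\varphi$ be unbounded. Over
$\mathbf{C}_p$, take $\varphi(z)=\log(1+z)$. Its dominant exponents are powers of
$p$, so the reductions in Lemma~\ref{reduced} are no longer reduced. The curve
$\varphi(z_2)-\varphi(z_1)=b$ is then the disjoint union of the discs
$1+z_2=u(1+z_1)$, where $|u-1|<1$ and $\log u=b$. It satisfies the corona theorem,
and its non-trivial idempotents do not extend to the bidisc.
\end{rem}

\end{document}
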